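# Finite Universal Models: The Restricted Chase Is All You Need

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restricted chase is the chase variant that most rule engines implement. It is also incomplete: it may run forever, under every order of rule applications, on a knowledge base that has a finite universal model. We show that this can always be repaired by rewriting the rules. Every rule set can be compiled into one that answers the same conjunctive queries, over a copy of the signature, and whose fair restricted chase sequences are all finite on exactly those databases for which a finite universal model exists. More generally, the restricted chase matches every algorithm that computes finite universal models for a recursively enumerable set of source-to-target rules. We also determine what fairness contributes. Without it, or with single-head rules, termination can be achieved exactly when every subset of the database has a finite universal model.

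## 1 Introduction

A universal model of a knowledge base (KB) is a model that maps homomorphically into every model. If a finite one is available, every conjunctive query can be answered by evaluating it on that model. The chase tries to build such a model by applying existential rules to a database. The restricted chase applies a rule only where it is not yet satisfied, and this local test is not always enough.

**Example 1** (from [4]). Consider the database $\{\mathsf P(a,b)\}$ and the rules
$$\mathsf P(x,y)\to\exists z.\,\mathsf P(y,z),\qquad \mathsf P(x,y)\wedge\mathsf P(y,z)\to\mathsf P(y,x).$$
The cycle $C=\{\mathsf P(a,b),\mathsf P(b,a)\}$ is a universal model. Yet every restricted chase sequence is infinite, because the most recent null never has an outgoing edge.

Deutsch, Nash and Remmel introduced the core chase to remove this defect. It terminates exactly when a finite universal model exists [6], but it has to test the whole instance for redundancy and delete facts after each round.

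The restricted chase has a second defect: its termination depends on the order of rule applications. Carral, Gerlach, Larroque and Thomazo proved that deciding whether all fair orders terminate is $\Pi^1_1$-complete, and they traced this hardness to fairness [3].

We ask whether these are limits of the algorithm, or only of the way in which the rules are written. Our main contribution is to show that the second is true.

- Every rule set $\Sigma$ can be compiled into a rule set $\Sigma^*$ that answers the same conjunctive queries over a copy of the signature. On each input database, all fair restricted chase sequences of $\Sigma^*$ are finite if and only if one of them is, if and only if $\Sigma$ has a finite universal model (Theorem 15).
- The same can be done for any algorithm that computes finite universal models, in place of the core chase (Theorem 6). As a consequence, terminating rule sets define exactly the computable database transformations that preserve homomorphisms (Theorem 17).
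- The compiled set has one rule with two head atoms, and it relies on fairness. If either feature is given up, the best possible result is termination on the databases all of whose subsets have finite universal models, and this can be attained (Theorem 19).

These results concern termination. We make no claim of efficiency.

It is known how to make rules enumerate all consequences of a database. The difficulty is to stop them. Rules cannot tell that they have seen the whole database, or that two terms are distinct. They therefore also work on wrong descriptions of the database, and these may have no finite universal model. An *emergency brake* [11] stops such work by folding its remaining steps onto a loop. But the output is folded too, and then it is usually wrong. We protect the output with direct products.

**Example 2.** The KB of Example 1 entails a $\mathsf P$-path of every length, but no loop. A generator of ever longer paths that is folded by a brake outputs a loop. Now let the generator multiply each path by the cycle $C$. The product of a path with $C$ consists of two copies of the path, so nothing is lost. The product of a loop with $C$ is $C$, so folding has become harmless.

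Our rules do not know in advance which model to multiply by. They enumerate candidates, and every branch of the computation must either refute a candidate or take it as a factor of all its later output. The right candidate cannot be refuted. A branch is braked only after it has taken a correct factor.

Section 2 fixes notation and Section 3 discusses earlier work. Section 4 proves the general theorem, and Section 5 applies it to the core chase and to rule set termination. Section 6 treats termination without fairness. Section 7 lists open problems.

## 2 Preliminaries

*First-Order Logic.* Terms are variables, constants and nulls. A *fact* is an atom without variables, and a *database* is a finite set of facts without nulls. A *rule* is a sentence $B\to\exists\vec z.\,H$, where $B$ and $H$ are conjunctions of null-free atoms and universal quantifiers are omitted. The body $B$ may be empty. The rule is *single-head* if $H$ is one atom, and *Datalog* if $\vec z$ is empty. A *rule set* is finite, and a *KB* is a pair $\langle\Sigma,D\rangle$ of a rule set and a database.

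A *match* of a set of atoms $E$ in a fact set $F$ is any map $h$ on $\mathrm{terms}(E)$ with $h(E)\subseteq F$. A *homomorphism* is a match that fixes constants. A *model* of $\langle\Sigma,D\rangle$ is a fact set that includes $D$ and satisfies $\Sigma$. It is *universal* if it has a homomorphism into every model. Boolean conjunctive queries (BCQs) may contain constants. The *core* of a finite fact set is a smallest subset into which it has a homomorphism.

*The Chase.* We follow the terminology of [3]. A *trigger* is a rule together with values for its universal variables. It is *loaded* for $F$ if the instantiated body lies in $F$. It is *obsolete* for $F$ if the instantiated head is satisfied in $F$. Applying it adds the head, with fresh nulls for the existential variables.

**Definition 3.** A *derivation* for $\langle\Sigma,D\rangle$ is a finite or infinite list $D=F_0,F_1,\dots$ in which $F_{i+1}$ is obtained by applying a trigger that is loaded and not obsolete for $F_i$. It is a *chase sequence* if it is *fair*, meaning that every trigger loaded for some $F_i$ is obsolete for some $F_j$. Its *result* is $\bigcup_iF_i$.

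We use three standard facts [6, 7]. Every finite derivation extends to a chase sequence. A match of $F_i$ in a model of $\Sigma$ that fixes the constants of $\Sigma$ extends to the result. The result of a chase sequence is a universal model.

The classes $\mathsf{CTK}^{rest}_\forall$ and $\mathsf{CTK}^{rest}_\exists$ contain the KBs for which all, respectively some, chase sequences are finite. The class $\mathsf{CTK}^{core}$ contains the KBs with a finite universal model. The core chase halts exactly on these, and returns the core of such a model [6]. A rule set belongs to $\mathsf{CTR}^{rest}_\forall$, $\mathsf{CTR}^{rest}_\exists$ or $\mathsf{CTR}^{core}$ if all its KBs belong to the corresponding class.

*Specifications.* Fix disjoint finite sets $\mathcal S$ and $\mathcal T$ of *source* and *target* predicates. All other predicates are *auxiliary*. A *source database* uses only source predicates, and $D_{\mathcal S}$ is the set of source facts of $D$.

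**Definition 4.** A *specification* is a recursively enumerable set $\mathcal O$ of constant-free rules with bodies over $\mathcal S$ and heads over $\mathcal T$.

- A *materialisation* of a source database $D$ is a finite set $M$ of target facts such that $D\cup M$ is a universal model of $\langle\mathcal O,D\rangle$.
- A *materialiser* is a Turing machine that, on each source database, either diverges or returns a materialisation.
- An *implementation* is a rule set $\Sigma$ without source predicates in heads such that, for every source database $D$, the KBs $\langle\Sigma,D\rangle$ and $\langle\mathcal O,D\rangle$ entail the same BCQs over $\mathcal T$.

For instance, the constant-free rules implied by a first-order sentence form a specification, once their heads are written in a copy of the signature. Materialisers bound what implementations can achieve.

**Proposition 5.** *For every implementation $\Sigma$, some materialiser halts on all source databases $D$ with $\langle\Sigma,D\rangle\in\mathsf{CTK}^{rest}_\exists$.*

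*Proof.* Search for a finite chase sequence and return the set $M$ of target facts in its result. A BCQ over $\mathcal T$ holds in $M$ if and only if $\langle\mathcal O,D\rangle$ entails it. Applied to $M$ itself, this shows that $M$ maps into every model. Applied to the instantiated heads of the rules of $\mathcal O$, it shows that $D\cup M$ is a model. ∎

*Datalog.* We also use the following theorem [13, 5]. On databases equipped with a successor relation and its two end points, every polynomial-time query is defined by a Datalog program that may negate input atoms. The program can be computed from a polynomially clocked machine. If the successor relation and its end points are the only input, then no negation or inequality is needed, since both are definable from the transitive closure of the successor relation.

## 3 Related Work

*Comparing Chase Variants.* The inclusions $\mathsf{CTR}^{rest}_\forall\subset\mathsf{CTR}^{rest}_\exists\subset\mathsf{CTR}^{core}$ are strict [9, 4]. The first class is $\Pi^1_1$-complete [3], and the other two are $\Pi^0_2$-complete (see [9, 3]). Krötzsch gave conditions under which the restricted chase of a given rule set produces a core [10].

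Carral, Larroque, Mugnier and Thomazo studied how normalisation affects termination. They showed that no computable translation into single-head rules exactly preserves restricted chase termination [4]. Our translations do not conflict with this, since they may turn non-terminating KBs into terminating ones.

*Expressive Power.* Table 1 places our results. Rudolph and Thomazo showed that rules express every recursively enumerable Boolean query that is closed under homomorphisms [14]. Zhang and Jiang [15], building on [16], obtained the analogue for all conjunctive queries at once. Neither result asks for termination.

| Rules must preserve | No termination required | Termination on all databases | Termination wherever a given algorithm halts |
|---|---|---|---|
| One Boolean query | [14] | [1] | Theorem 6 |
| All BCQs at once | [15] | Theorem 17 | Theorem 6 |

*Table 1. Expressive completeness results for existential rules and the restricted chase.*

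The closest work is that of Bourgaux, Carral, Krötzsch, Rudolph and Thomazo [1]. They proved that $\mathsf{CTR}^{rest}_\forall$ expresses every decidable Boolean query that is closed under homomorphisms. It follows that the restricted and core chases are equally expressive when one query is fixed in advance and termination holds on all databases. We remove both restrictions. The first removal requires us to output a structure with nulls instead of one bit. The second requires us to stop computations that would never halt. No such result holds for the Skolem chase, whose termination on all databases implies polynomial data complexity [12].

*Techniques.* Emergency brakes come from [11], and the use of unboundedly many brakes comes from [3]. Representing sets by nulls, with loops that block repeated insertions, goes back to [11, 2]. Our covering test follows the simulation of disjunction by sets in [1]. What we add is the use of products to make braking sound for structured output, and a way to force a correct factor into every branch.

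## 4 Knowledge Base Termination

**Theorem 6.** *From a specification $\mathcal O$ and a materialiser $A$ for it, one can compute an implementation $\Sigma^*$ with the following properties.*

1. *For every source database $D$, the source and target facts in the result of any chase sequence of $\langle\Sigma^*,D\rangle$ form a universal model of $\langle\mathcal O,D\rangle$.*
2. *For every database $D$, over any predicates, if $A$ halts on $D_{\mathcal S}$ then $\langle\Sigma^*,D\rangle\in\mathsf{CTK}^{rest}_\forall$.*

*One rule of $\Sigma^*$ has two head atoms, and all others are single-head.*

Item 1 follows from Lemmas 10 and 11 below, and item 2 is Lemma 14. By Proposition 5, the theorem accounts for every set of source databases on which an implementation can terminate.

We first merge $\mathcal O$ and $A$ into one slow enumeration.

**Lemma 7.** *There are sets $E_n$ of source atoms and $M_n$ of target atoms over $\{0,\dots,n\}$, and a set of* exact *indices $n$, all computable in time polynomial in $n$, with the following properties. Let $\rho_n$ be the rule with body $E_n$ and head $M_n$, where numbers are variables and those outside $E_n$ are existential.*

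- (a) *Every fact set that satisfies $\mathcal O$ satisfies $\rho_n$.*
- (b) *Every rule of $\mathcal O$ is some $\rho_n$, up to renaming.*
- (c) *If $n$ is exact, then $E_n\cup M_n$, read as a fact set, satisfies $\mathcal O$.*
- (d) *If $A$ halts on $D$, then $\nu(D)=E_n$ for some exact $n$ and some injective map $\nu$.*

*Proof.* Dovetail the enumeration of $\mathcal O$ with the runs of $A$ on all source databases. Print each rule and each pair $(D,A(D))$ symbol by symbol, with its terms renamed to an initial segment of $\mathbb N$. If an item is completed at step $n$, let it be $(E_n,M_n)$, and call $n$ exact if the item came from $A$. Otherwise let $E_n=M_n=\emptyset$, so that $\rho_n$ is trivially true, and let $n$ be inexact.

Only (a) for exact $n$ needs an argument. Let $C$ be obtained from $D$ by adding a fresh copy of the head for every rule of $\mathcal O$ and every match of its body in $D$. This is a model, so $A(D)$ has a homomorphism into $C$. Moreover, every match of $D$ in a fact set that satisfies $\mathcal O$ extends to $C$. ∎

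### Schema

The rules build a tree of *nodes*. A pair $s=(r,u)$, where $r$ is an ancestor of $u$ at distance $n\ge0$, is a *stage* of *length* $n$. It is responsible for $(E_n,M_n)$, and the nodes from $r$ to $u$ stand for the numbers $0,\dots,n$. In rules, $s$ always abbreviates the pair of variables $(r,u)$. We let stages start at any node because a database with auxiliary facts may corrupt the top of the tree.

The rules also build three kinds of *tables*. A table is a list of distinct keys, possibly with values.

| Kind | Keys | Values | Purpose |
|---|---|---|---|
| world $w,h$ | $(a,c)$ with $\mathrm{dom}(a)\wedge\mathsf{Le}(c,c)$ | none | relates database terms to numbers |
| family $f$ | $(s,w)$ with $\mathsf{World}(s,w)$ | none | lists the factors of a product |
| point $p$ | $(s,w)$ with $\mathsf{World}(s,w)$ | $c$ with $\mathsf{Le}(c,c)$ | is an element of a product |

Here $\mathrm{dom}(a)$ is the formula saying that $a$ occurs in a source fact, and $\mathsf{Le}$ will be the reflexive ancestor relation. The key $(s,w)$ stands for the factor $M_n$, with its elements named by database terms according to $w$. Each kind has its own predicates $\mathsf{Put}(x,k,v,y)$ and $\mathsf{Has}(x,k)$, and $v$ is omitted for the kinds without values.

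A constant $o$ serves as the root node and as the empty table. It is only a convenience. To remove it, add the rule $\to\exists x.\,\mathsf{Origin}(x)$, guard all other rules by $\mathsf{Origin}(x)$, pass $x$ to all auxiliary predicates, and use it for $o$. The chase then consists of one independent run for each of the finitely many terms in $\mathsf{Origin}$.

*Extended Bodies.* A *$\mathsf{Put}$-walk* is a possibly empty list of facts $\mathsf{Put}(x_0,k_1,v_1,x_1),\dots,\mathsf{Put}(x_{l-1},k_l,v_l,x_l)$. Walks along the binary predicate $\mathsf{Succ}$ are defined likewise. In bodies we allow $=$, $\vee$, $\exists$ and two bounded quantifiers.

- $[\forall k\in x]\,\varphi$ holds if there is a $\mathsf{Put}$-walk from $o$ to $x$ all of whose keys $k$ satisfy $\varphi$.
- $[\forall c\in(r,u)]\,\varphi$ holds if there is a $\mathsf{Succ}$-walk from $r$ to $u$ all of whose vertices $c$, including its ends, satisfy $\varphi$. For a tuple $\vec c$, the quantifier is nested.

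Both are reachability conditions, so extended bodies unfold into single-head Datalog rules. We use one fresh predicate for each subformula and one for each reachability relation. Each such predicate takes as arguments all free variables of the whole body, along with the variables bound further out. Variables are guarded by a predicate that collects $o$ and the terms of all source and auxiliary facts. Every model of the unfolded rules satisfies the extended rule.

In a derivation from $D$, call a term or tuple *clean* if it contains a null or if $D$ is a source database. An auxiliary fact with a clean tuple of arguments is not in $D$, so it was derived by a rule. Induction on the unfolding therefore gives:

> (∗) If an extended rule is applied to a clean tuple of values, then its body is true at that moment.

### The Construction

For each kind of table, let $\mathrm{key}$ and $\mathrm{val}$ be the conditions listed above. Inserting a key for the second time returns the same table, and a table can be extended only after these loops are in place.

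$$\begin{aligned}
&\text{(T1)}&&\mathsf{Put}(x,k,v,y)\to\mathsf{Has}(y,k)\\
&\text{(T2)}&&\mathsf{Put}(x,k,v,y)\wedge\mathsf{Has}(x,k')\to\mathsf{Has}(y,k')\\
&\text{(T3)}&&\mathsf{Has}(x,k)\wedge\mathrm{val}(v)\to\mathsf{Put}(x,k,v,x)\\
&\text{(T4)}&&\mathrm{key}(k)\wedge\mathrm{val}(v)\wedge[\forall k'\in x]\,\mathsf{Put}(x,k',v,x)\to\exists y.\,\mathsf{Put}(x,k,v,y)
\end{aligned}$$

The next rules maintain the tree. A node receives a family through $\mathsf{In}$, enlarges it through $\mathsf{Carry}$, and hands it on through $\mathsf{Next}$. A $\mathsf{Next}$-fact takes effect only when its last argument is $\mathsf{On}$. A comma in a head abbreviates two separate rules.

$$\begin{aligned}
&\text{(N1)}&&\to\mathsf{In}(o,o)\\
&\text{(N2)}&&\mathsf{Next}(u,f,u',b)\wedge\mathsf{On}(b)\to\mathsf{In}(u',f),\ \mathsf{Succ}(u,u')\\
&\text{(N3)}&&\mathsf{In}(u,f)\to\mathsf{Carry}(u,f),\ \mathsf{Le}(u,u)\\
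&\text{(N4)}&&\mathsf{Le}(c,u)\wedge\mathsf{Succ}(u,u')\to\mathsf{Le}(c,u')\\
&\text{(N5)}&&\mathsf{Le}(r,u)\to\mathsf{World}(s,o)\\
&\text{(N6)}&&\mathsf{World}(s,w)\wedge\mathsf{Le}(r,c)\wedge\mathsf{Le}(c,u)\wedge\mathsf{Put}(w,(a,c),w')\to\mathsf{World}(s,w')\\
&\text{(N7)}&&\mathsf{Carry}(u,f)\wedge\mathsf{World}(s,w)\wedge\mathsf{Put}(f,(s,w),f')\to\mathsf{Carry}(u,f')
\end{aligned}$$

By Lemma 7 and the theorem on Datalog, some Datalog program computes the following relations on the successor structure $0,\dots,n$:

- $\mathsf{Body}_R(\vec c)$ if $R(\vec c)\in E_n$, and $\mathsf{Miss}_R(\vec c)$ if $R(\vec c)\notin E_n$, for $R\in\mathcal S$;
- $\mathsf{Head}_R(\vec c)$ if $R(\vec c)\in M_n$, for $R\in\mathcal T$;
- $\mathsf{Var}(c)$ if $c\in\mathrm{terms}(E_n)$, $\mathsf{Neq}(c,c')$ if $c\ne c'$, and $\mathsf{Free}$ if $n$ is not exact.

We add this program relativised to a stage. Each derived predicate gets the extra arguments $s$, and the end points become $r$ and $u$. Each body is guarded by $\mathsf{Le}(r,u)$ and, for each of its variables $c$, by $\mathsf{Le}(r,c)\wedge\mathsf{Le}(c,u)$. We call the facts over these predicates *stage facts*.

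We use four abbreviations.

$$\begin{aligned}
\mathrm{img}_R(w,\vec c)&:=\exists\vec a.\ R(\vec a)\wedge\textstyle\bigwedge_j\mathsf{Has}(w,(a_j,c_j))\\
\mathrm{sub}(w,h)&:=[\forall k\in w]\,\mathsf{Has}(h,k)\\
\mathrm{fun}(s,h)&:=[\forall(a,c)\in h]\,\big(\mathsf{Var}(s,c)\wedge[\forall(a',c')\in h]\,(a=a'\vee\mathsf{Neq}(s,c,c'))\big)\\
\mathrm{onto}(s,h)&:=\textstyle\bigwedge_{R\in\mathcal S}[\forall\vec c\in s]\,\big(\mathsf{Miss}_R(s,\vec c)\vee\mathrm{img}_R(h,\vec c)\big)
\end{aligned}$$

Together, the last two say that the inverse of $h$ is a match of $E_n$ in the database. A family is good if one of its factors is justified by such a match.

$$\text{(G)}\quad\mathsf{Has}(f,(s,w))\wedge\mathsf{World}(s,h)\wedge\mathrm{sub}(w,h)\wedge\mathrm{fun}(s,h)\wedge\mathrm{onto}(s,h)\to\mathsf{Good}(f)$$

A family *covers* a stage if it accounts for every way of mapping the database into $E_n$. This is tested by the rule

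$$\text{(C)}\quad\mathsf{World}(s,w)\wedge\mathsf{Carry}(u,f)\wedge(\varphi_1\vee\varphi_2\vee\varphi_3\vee\varphi_4)\to\mathsf{Cov}(s,f,w).$$

Its four cases are that the stage is not exact, that $w$ is taken as a factor, that $w$ is refuted, and that all ways of numbering one more term are covered:

$$\begin{aligned}
\varphi_1&:=\mathsf{Free}(s)\\
\varphi_2&:=\mathsf{Has}(f,(s,w))\\
\varphi_3&:=\textstyle\bigvee_{R\in\mathcal S}\exists\vec c.\ \mathsf{Miss}_R(s,\vec c)\wedge\mathrm{img}_R(w,\vec c)\\
\varphi_4&:=\exists a.\ \mathrm{dom}(a)\wedge[\forall c\in s]\,\exists w'.\,\big(\mathsf{Put}(w,(a,c),w')\wedge\mathsf{Cov}(s,f,w')\big).
\end{aligned}$$

Every node is an emergency brake for its subtree. A node gets a child only after it is connected to all brakes above it and all stages ending in it are covered.

$$\begin{aligned}
&\text{(B1)}&&\mathsf{In}(u,f)\wedge\mathsf{Good}(f)\to\mathsf{On}(u)\\
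&\text{(B2)}&&\mathsf{On}(b)\wedge\mathsf{Le}(b,u)\to\mathsf{On}(u)\\
&\text{(B3)}&&\mathsf{Carry}(u,f)\wedge\mathsf{Le}(b,u)\to\mathsf{Next}(u,f,u,b)\\
&\text{(B4)}&&\mathsf{Carry}(u,f)\wedge[\forall r\in(o,u)]\,\big(\mathsf{Next}(u,f,u,r)\wedge\mathsf{Cov}(s,f,o)\big)\\
&&&\qquad\to\exists u',b.\ \mathsf{Next}(u,f,u',b)\wedge\mathsf{On}(b)
\end{aligned}$$

Finally, we output the product over every good family. A point may be replaced by a database term if all its coordinates are named by that term. Here $R$ ranges over $\mathcal T$.

$$\begin{aligned}
&\text{(P1)}&&\to\mathsf{Prod}_R(o,o,\dots,o)\\
&\text{(P2)}&&\mathsf{Prod}_R(f,\vec p)\wedge\mathsf{Put}(f,(s,w),f')\wedge\mathsf{Head}_R(s,\vec c)\wedge\textstyle\bigwedge_j\mathsf{Put}(p_j,(s,w),c_j,p'_j)\to\mathsf{Prod}_R(f',\vec p\,')\\
&\text{(P3)}&&\mathrm{dom}(a)\to\mathsf{Name}(o,a)\\
&\text{(P4)}&&\mathsf{Name}(p,a)\wedge\mathsf{Has}(w,(a,c))\wedge\mathsf{Put}(p,(s,w),c,p')\to\mathsf{Name}(p',a)\\
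&\text{(P5)}&&\mathsf{Carry}(u,f)\wedge\mathsf{Good}(f)\wedge\mathsf{Prod}_R(f,\vec p)\wedge\textstyle\bigwedge_j\big(y_j=p_j\vee\mathsf{Name}(p_j,y_j)\big)\to R(\vec y)
\end{aligned}$$

This completes $\Sigma^*$. Only (T4) and (B4) create nulls, and only (B4) has two head atoms.

### The Shape of Derivations

Fix a derivation, fair or not, from an arbitrary database, and let $N$ be its result. Each position of the auxiliary predicates displayed above is meant for database terms, for nodes, or for tables of one kind. By (∗) and induction, a null occurs only in positions of its own sort. The null $b$ of (B4) occurs in no such fact other than the two that introduce it.

Each null created by (T4) is reached from a constant by a unique *chain* of applications of that rule. Let $\mathrm{keys}(x)$ be the set of keys in the chain of $x$; it is empty if $x$ is a constant. For a point $p$, let $p(k)$ be the value that accompanies $k$ in its chain.

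When (B4) creates $u'$, we call $u$ the *parent* of $u'$. This defines a forest whose roots are constants. We write $\preceq$ for its reflexive ancestor relation. A stage $(r,u)$ is *honest* if $r$ is clean, $r\preceq u$, and $N$ contains no loop $\mathsf{Succ}(c,c)$ with $r\preceq c\preceq u$. We identify the nodes of an honest stage with the numbers they stand for.

**Lemma 8.**

1. *No key occurs twice in a chain, and every $\mathsf{Put}$-walk from $o$ to $x$ uses all of $\mathrm{keys}(x)$.*
2. *Let $k$ be clean. If $\mathsf{Has}(x,k)\in N$, then $k\in\mathrm{keys}(x)$. If $\mathsf{Put}(x,k,v,y)\in N$, then either $k\in\mathrm{keys}(x)$ and $y=x$, or $k\notin\mathrm{keys}(x)$ and this fact introduced $y$.*
3. *If $r$ is clean and $\mathsf{Le}(r,u)\in N$, then $r\preceq u$. A $\mathsf{Succ}$-walk to $u$ from some $r\preceq u$ visits all nodes between them. A $\mathsf{Succ}$-walk to $u$ from $o$ visits all nulls $c\preceq u$.*
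4. *If $s$ is honest of length $n$, then every stage fact for $s$ in $N$ is one that the Datalog program derives on $0,\dots,n$.*

*Proof.* (1) A $\mathsf{Put}$-fact that ends in a null either introduced that null or is a loop from (T3). Read backwards, a walk from $o$ to $x$ must therefore follow the whole chain of $x$. If (T4) is applied to a null $x$, then by (∗) the fact $\mathsf{Put}(x,k',v,x)$ is present for every $k'\in\mathrm{keys}(x)$. The trigger is not obsolete, so its key is new.

(2) Use simultaneous induction on the derivation. A $\mathsf{Put}$-fact with a clean key comes from (T3), where the induction hypothesis applies, or from (T4), where (1) applies. Rule (T1) is immediate. In (T2), the induction hypothesis gives $k'\in\mathrm{keys}(x)$, so $x$ is a null. The $\mathsf{Put}$-fact is then a loop or introduced $y$, and so $\mathrm{keys}(x)\subseteq\mathrm{keys}(y)$.

(3) A clean $\mathsf{Next}$-fact comes from (B3) or (B4). Hence a clean $\mathsf{Succ}$-fact is a loop or leads from a parent to its child. The claim on $\mathsf{Le}$ follows by induction, and the claims on walks follow as in (1).

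(4) By (3), the guards confine all variables to the nodes from $r$ to $u$. Since $s$ is honest, the only $\mathsf{Succ}$-facts among these nodes are edges of that path. ∎

Lemma 8 bounds what can be derived. The next lemma states what must be derived.

**Lemma 9.** *Let $N$ be a model of $\Sigma^*$.*

1. *The end $x$ of a $\mathsf{Put}$-walk from $o$ satisfies $\mathsf{Has}(x,k)$ for every key $k$ of the walk. The walk can be extended by any key and value that satisfy $\mathrm{key}$ and $\mathrm{val}$.*
2. *Let $u_0,\dots,u_n$ be a $\mathsf{Succ}$-walk with $\mathsf{Le}(u_i,u_i)\in N$ for all $i$, and let $s=(u_0,u_n)$. Read each number $c$ as $u_c$. Then $N$ contains, for $s$, all stage facts that the program derives on $0,\dots,n$. Moreover, $\mathsf{World}(s,w)$ holds at the end $w$ of every $\mathsf{Put}$-walk from $o$ whose keys have the form $(a,u_c)$.*

*Proof.* (1) Rules (T1) and (T2) give the $\mathsf{Has}$-facts. Rule (T3) then gives the loops, so the walk itself satisfies the quantifier in (T4).

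(2) Rule (N4) gives $\mathsf{Le}(u_i,u_j)$ for $i\le j$. Thus $c\mapsto u_c$ carries every derivation of the Datalog program into $N$. The last claim follows from (N5) and (N6). ∎

### Correctness of the Construction

**Lemma 10.** *Let $N$ be the result of a chase sequence from a source database $D$. The target facts of $N$ have a homomorphism into every model $K$ of $\langle\mathcal O,D\rangle$.*

*Proof.* All tuples are clean, and $o$ is the only constant used as a node or table. Let $f_o=o$. For any other node $u$, let $f_u$ be the family in the trigger of (B4) that created $u$. Call $u$ *stopped* if $\mathsf{Good}(f_b)\in N$ for some $b\preceq u$.

*Claim A. If $N$ contains $\mathsf{In}(u,f)$, $\mathsf{Carry}(u,f)$ or $\mathsf{Next}(u,f,\cdot,\cdot)$, then $\mathrm{keys}(f_b)\subseteq\mathrm{keys}(f)$ for all $b\preceq u$, and every key $((r,v),w)$ of $f$ satisfies $r\preceq v\preceq u$.*

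This follows by induction on the derivation. Only (N7) changes the family, and it adds a key whose stage ends in $u$. Only (N2) changes the node, and it then moves to a child $u'$ with $f=f_{u'}$.

*Claim B. If $\mathsf{Succ}(u,u)\in N$, then $u$ is stopped.*

We prove this by induction, together with the same conclusion for the facts $\mathsf{On}(u)$, where $u$ is a node, and $\mathsf{In}(u,f)$, where $f\ne f_u$. A fact $\mathsf{Succ}(u,u)$, or $\mathsf{In}(u,f)$ with $f\neq f_u$, comes from a loop made by (B3) and an earlier fact $\mathsf{On}(b)$ with $b\preceq u$. A fact $\mathsf{On}(u)$ from (B2) also has such an earlier fact. In these cases $b$ is stopped, and so is $u$. If $\mathsf{On}(u)$ comes from (B1), then either $f=f_u$, and $u$ is stopped by definition, or the induction hypothesis applies to $\mathsf{In}(u,f)$.

Call a key $(s,w)$ *certified* if $s$ is honest, say of length $n$, and some match $\eta$ of $E_n$ in $D$ satisfies $\eta(c)=a$ for all $(a,c)\in\mathrm{keys}(w)$.

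*Claim C. If $\mathsf{Carry}(u,f)$ and $\mathsf{Good}(f)$ are in $N$, then $f$ has a certified key.*

Suppose first that $u$ is not stopped. By Claims A and B, all stages in keys of $f$ are honest. Take $s,w,h$ from the application of (G) and use Lemma 8. By $\mathrm{fun}(s,h)$, the inverse of $\mathrm{keys}(h)$ is a partial function $\eta$ on $\mathrm{terms}(E_n)$. By $\mathrm{onto}(s,h)$, it is a match of $E_n$ in $D$. By $\mathrm{sub}(w,h)$, it certifies $(s,w)$.

If $u$ is stopped, take the topmost $b\preceq u$ with $\mathsf{Good}(f_b)\in N$. Then $b\ne o$, because $f_o$ has no keys. The parent of $b$ carries $f_b$ and is not stopped. So $f_b$ has a certified key, and by Claim A so does $f$.

We now define the homomorphism. For each certified key $\kappa$, with length $n$ and match $\eta$, Lemma 7(a) extends $\eta$ to a map $e_\kappa$ with $e_\kappa(M_n)\subseteq K$. Fix a linear order on keys. Send a point $p$ that occurs in a target fact to $e_\kappa(p(\kappa))$, where $\kappa$ is its least certified key, and fix all constants.

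To check this definition, we use two invariants. Both follow by induction from Lemma 8(2).

- If $\mathsf{Prod}_R(f,\vec p)\in N$, then each $p_j$ has the same keys as $f$, and $\mathsf{Head}_R(s,p_1(\kappa),p_2(\kappa),\dots)\in N$ for each such key $\kappa=(s,w)$. Indeed, in (P2) the key is either old for all the tables, and nothing changes, or new for all of them.
- If $\mathsf{Name}(p,a)\in N$, then $(a,p(\kappa))\in\mathrm{keys}(w)$ for each key $\kappa=(s,w)$ of $p$.

Consider a fact $R(\vec y)$ derived by (P5). By Claim C, $f$ has a least certified key $\kappa$, and it is also the least certified key of every $p_j$. Put $c_j=p_j(\kappa)$. The stage of $\kappa$ is honest, so $R(\vec c)\in M_n$ and $R(e_\kappa(\vec c))\in K$. If $y_j=p_j$, then $y_j$ is sent to $e_\kappa(c_j)$. If $\mathsf{Name}(p_j,y_j)\in N$, then $y_j=\eta(c_j)=e_\kappa(c_j)$. So the image of $R(\vec y)$ lies in $K$. ∎

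**Lemma 11.** *The result $N$ of a chase sequence from a source database $D$ satisfies $\mathcal O$.*

*Proof.* The source facts of $N$ are those of $D$. Take a rule $\rho_m$ of $\mathcal O$ and a match $\eta$ of $E_m$ in $D$. We must extend $\eta$ to a match of $M_m$ in $N$.

We build a $\mathsf{Succ}$-walk $o=u_0,\dots,u_m$, whose nodes need not be distinct. Along with it we build a $\mathsf{Put}$-walk of families from $o$. On reaching $u_j$, the current end of the family walk is related to $u_j$ by $\mathsf{In}$. For $j=0$ this is (N1). All $\mathsf{Put}$-walks below exist by Lemma 9.

Let $j<m$. For each $i\le j$ such that $n=j-i$ is exact, consider $s=(u_i,u_j)$ and read each number $c$ as $u_{i+c}$. List the terms of $D$ as $a_1,\dots,a_q$. For every $l\le q$ and every map $\gamma:\{a_1,\dots,a_l\}\to\{0,\dots,n\}$, choose a walk from $o$ with keys $(a_1,\gamma(a_1)),\dots,(a_l,\gamma(a_l))$. Choose it so that it extends the walk for the restriction of $\gamma$, and call its end $w_\gamma$. For each total $\gamma$ with $\gamma(D)\subseteq E_n$, append the key $(s,w_\gamma)$ to the family walk.

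When all $i$ have been treated, let $f$ be the end of the family walk. Then $\mathsf{Carry}(u_j,f)$ holds by (N3) and (N7). For total $\gamma$, the fact $\mathsf{Cov}(s,f,w_\gamma)$ holds by $\varphi_2$ or $\varphi_3$. By $\varphi_4$ and downward induction on $l$, it holds for all $\gamma$. This gives $\mathsf{Cov}(s,f,o)$. When $j-i$ is not exact, the same fact holds by $\varphi_1$. Rules (B3), (B4) and (N2) now supply $u_{j+1}$ with $\mathsf{In}(u_{j+1},f)$.

At $u_m$, let $s^*=(u_0,u_m)$. Let $w^*$ be the end of a walk with the keys $(\eta(c),u_c)$ for $c\in\mathrm{terms}(E_m)$. Append $(s^*,w^*)$ to the family walk, and let $f$ be its final end. Then $\mathsf{Carry}(u_m,f)$ holds, and (G) with $h=w^*$ gives $\mathsf{Good}(f)$.

To each step of the family walk we attach a map $e$ on the variables of $\rho_m$. For the last step, $e$ is the identity. For a step with key $(s,w_\gamma)$, the map $\gamma\circ\eta$ is a match of $E_m$ in $E_n$. By Lemma 7(c), it extends to a map $e$ with $e(M_m)\subseteq M_n$.

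For each variable $c$, take a walk of points from $o$ with the same keys as the family walk, whose value at each step is the node that stands for $e(c)$. Let $p_c$ be its end. Following these walks, (P1) and (P2) give $\mathsf{Prod}_R(f,p_{c_1},p_{c_2},\dots)$ for every $R(\vec c)\in M_m$. Likewise, (P3) and (P4) give $\mathsf{Name}(p_c,\eta(c))$ for every $c\in\mathrm{terms}(E_m)$. By (P5), we obtain the required extension of $\eta$ by sending each existential variable $c$ to $p_c$. ∎

### Termination

From here on, the database may contain arbitrary auxiliary facts. We assign a *depth* to terms. Constants have depth $0$. The two nulls created by (B4) are one deeper than $u$. A table created by (T4) has the largest depth of a term in $x,k,v$.

**Lemma 12.** *In every derivation, finitely many terms have any given depth. Hence a derivation is finite if the depth of its nodes is bounded.*

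*Proof.* The following hold by induction on the derivation. They are trivial for facts without nulls, and (∗) applies to all other facts.

- In $\mathsf{Put}(x,k,v,y)$, the term $y$ is no deeper than the deepest term in $x,k,v$.
- In $\mathsf{Succ}(c,u)$ and $\mathsf{Le}(c,u)$, the term $c$ is no deeper than $u$.
- In $\mathsf{World}((r,u),w)$, the terms $r$ and $w$ are no deeper than $u$.
- In $\mathsf{In}(u,f)$, $\mathsf{Carry}(u,f)$ and $\mathsf{Next}(u,f,u',b)$, the term $f$ is no deeper than $u$, and $u$ is no deeper than $u'$.

Suppose that finitely many terms have depth less than $d$. Rule (B4) is applied at most once for each pair $(u,f)$, and $f$ is no deeper than $u$. So it creates finitely many nulls of depth $d$.

The worlds of depth at most $d$ now draw their keys from a finite set. Chains have no repeated keys, and (T4) is applied at most once for each $(x,k,v)$. So there are finitely many such worlds. The same argument then applies to families and points.

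Finally, no term is deeper than every node. If there are finitely many terms, then there are finitely many facts, and each step of a derivation adds one. ∎

Let $s$ be an honest stage of exact length $n$, and let $\nu$ be a match of $D_{\mathcal S}$ in $E_n$. Call a world *faithful* if it is the end of a $\mathsf{Put}$-walk from $o$ whose keys have the form $(a,\nu(a))$. By Lemma 8(1), all its keys have this form.

**Lemma 13.** *In this situation, if $\mathsf{Cov}(s,f,o)\in N$, then $\mathsf{Has}(f,(s,w))\in N$ for some faithful $w$.*

*Proof.* The world $o$ is faithful. Among the facts $\mathsf{Cov}(s,f,w)$ with $w$ faithful, take the one derived first. By (∗), one of $\varphi_1,\dots,\varphi_4$ was true at that moment.

It was not $\varphi_1$, by Lemma 8(4). It was not $\varphi_3$: by Lemma 8(2) and (4), that would give $R(\vec a)\in D$ with $R(\nu(\vec a))\notin E_n$. It was not $\varphi_4$: the walk in $\varphi_4$ visits $\nu(a)$, which would give an earlier fact $\mathsf{Cov}(s,f,w')$ with $w'$ faithful. So it was $\varphi_2$. ∎

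**Lemma 14.** *If $A$ halts on $D_{\mathcal S}$, then every chase sequence of $\langle\Sigma^*,D\rangle$ is finite.*

*Proof.* By Lemma 7(d), there are an exact $n$ and an injective $\nu$ with $\nu(D_{\mathcal S})=E_n$. Let $N$ be the result of a chase sequence. By fairness, $N$ is a model of $\Sigma^*$. We claim that $\mathsf{On}(b)\in N$ for every node $b$ of depth $n+2$.

Let $b$ be created by (B4) from $u$ and $f$. Let $r$ be the ancestor of $u$ of depth $1$, and let $s=(r,u)$. This stage has length $n$, and $r$ is a null.

Suppose that $s$ is not honest. Then $\mathsf{Succ}(c,c)\in N$ for some null $c\preceq u$. This fact came from (B3) and (N2), so $N$ contains $\mathsf{Le}(b',c)$ and $\mathsf{On}(b')$ for some $b'$. Two applications of (B2) give $\mathsf{On}(c)$ and $\mathsf{On}(b)$.

Suppose that $s$ is honest. The walk in the body of (B4) visited $r$, so $\mathsf{Cov}(s,f,o)\in N$. Lemma 13 gives a faithful $w$ with $\mathsf{Has}(f,(s,w))\in N$. Let $h$ be the end of a walk from $o$ that lists all pairs $(a,\nu(a))$. By Lemma 9, $\mathsf{World}(s,h)$ and $\mathrm{sub}(w,h)$ hold. The formula $\mathrm{fun}(s,h)$ holds because $\nu$ is an injection into $\mathrm{terms}(E_n)$. The formula $\mathrm{onto}(s,h)$ holds because $\nu(D_{\mathcal S})=E_n$. So $N$ contains $\mathsf{Good}(f)$, and (B1) gives $\mathsf{On}(b)$. This proves the claim.

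By Lemma 12, there are finitely many nodes $b$ of depth $n+2$. Hence some $F_i$ already contains all the facts $\mathsf{On}(b)$.

Suppose that (B4) is later applied to $(u,f)$, where $u$ has depth at least $n+2$. By (∗) and Lemma 8(3), the fact $\mathsf{Next}(u,f,u,b)$ is present for the ancestor $b$ of $u$ at depth $n+2$. Together with $\mathsf{On}(b)$, it makes the trigger obsolete, a contradiction. So the depth of nodes is bounded, and Lemma 12 applies. ∎

## 5 The Core Chase and Rule Set Termination

Let $\Sigma$ be a constant-free rule set, let $\mathcal S$ be its set of predicates, and let $\mathcal T$ be a primed copy of $\mathcal S$. We write $X'$ for the primed copy of a formula or fact set $X$. Constants in rules can be handled in the usual way, by marking each with a unary predicate of its own.

**Theorem 15.** *From $\Sigma$ one can compute a rule set $\Sigma^*$ such that the following hold for every database $D$ over $\mathcal S$.*

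1. *For every BCQ $Q$ over $\mathcal S$, $\langle\Sigma,D\rangle$ entails $Q$ if and only if $\langle\Sigma^*,D\rangle$ entails $Q'$.*
2. *$\langle\Sigma,D\rangle\in\mathsf{CTK}^{core}$ if and only if $\langle\Sigma^*,D\rangle\in\mathsf{CTK}^{rest}_\forall$, if and only if $\langle\Sigma^*,D\rangle\in\mathsf{CTK}^{rest}_\exists$.*
3. *In that case, the core of the target facts of any chase result is, without its primes, a finite universal model of $\langle\Sigma,D\rangle$.*

*Proof.* Let $\mathcal O$ contain $B\to\exists\vec z.\,H'$ whenever $\Sigma$ implies the constant-free rule $B\to\exists\vec z.\,H$ over $\mathcal S$. This set is recursively enumerable. Let $C$ be the result of a chase sequence of $\langle\Sigma,D\rangle$.

The set $D\cup C'$ is a model of $\mathcal O$. So if $\langle\mathcal O,D\rangle$ entails $Q'$, then $Q$ holds in $C$. Conversely, let $Q$ hold in $C$. Its constants then occur in $D$, and every match of $D$ in a model of $\Sigma$ extends to $C$. Hence $\mathcal O$ contains the rule obtained from $D\to Q'$ by turning constants into variables, and $\langle\mathcal O,D\rangle$ entails $Q'$.

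If $U$ is a finite universal model of $\langle\Sigma,D\rangle$, then $D\cup U'$ satisfies $\mathcal O$. It is universal by the previous paragraph. So the core chase, with primed output, is a materialiser. Let $\Sigma^*$ be given by Theorem 6. This proves item 1, and shows that the first condition of item 2 implies the second. The second implies the third.

Now suppose that some chase sequence of $\langle\Sigma^*,D\rangle$ is finite, with target facts $M'$. By item 1, $M$ maps into $C$, and every finite subset of $C$ maps into $M$. Since $M$ is finite, König's lemma gives a homomorphism from $C$ to $M$. Every endomorphism of the core of $M$ is an automorphism, so this core is isomorphic to a retract of $C$. A retract of a universal model is a universal model. This completes items 2 and 3. ∎

Theorem 6 allows arbitrary auxiliary facts in the database, so the result carries over to rule sets.

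**Corollary 16.** *$\Sigma\in\mathsf{CTR}^{core}$ if and only if $\Sigma^*\in\mathsf{CTR}^{rest}_\forall$, if and only if $\Sigma^*\in\mathsf{CTR}^{rest}_\exists$.*

The three classes thus have the same expressive power, for all queries at once. We can also say what that power is.

A *transformation* $\tau$ assigns to each source database $D$ a finite set $\tau(D)$ of target facts whose constants occur in $D$. It *preserves homomorphisms* if every match of a source database $D_1$ in a source database $D_2$ extends to a match of $\tau(D_1)$ in $\tau(D_2)$. A rule set *defines* $\tau$ if, on each source database $D$, the target facts of every chase result are homomorphically equivalent to $\tau(D)$.

**Theorem 17.** *Up to homomorphic equivalence, the constant-free rule sets in $\mathsf{CTR}^{rest}_\forall$ define exactly the computable transformations that preserve homomorphisms.*

*Proof.* Given such a rule set, run the chase in a fixed fair order and return the target facts. This is computable. It preserves homomorphisms, because matches extend along derivations.

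Conversely, given $\tau$, let $\mathcal O$ consist of the rules $D\to\tau(D)$ with $\tau(D)\neq\emptyset$, where constants become universal variables and nulls become existential ones. Since $\tau$ preserves homomorphisms, each $D\cup\tau(D)$ satisfies $\mathcal O$. It is universal because of the rule for $D$. So $\tau$ is a materialiser that always halts. Apply Theorem 6 and remove the constant $o$. ∎

Theorem 15 writes its output in a copy of the signature. This cannot be avoided.

**Proposition 18.** *There is a rule set $\Sigma$ for which no rule set $\Gamma$, even with auxiliary predicates, has both of the following properties for all databases $D$ over the predicates of $\Sigma$.*

1. *$\langle\Gamma,D\rangle$ and $\langle\Sigma,D\rangle$ entail the same BCQs over the predicates of $\Sigma$.*
2. *If $\langle\Sigma,D\rangle\in\mathsf{CTK}^{core}$, then $\langle\Gamma,D\rangle\in\mathsf{CTK}^{rest}_\forall$.*

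*Proof.* Read $\mathsf S(y,z,k)$ as an edge of colour $k$ from $y$ to $z$, and let $\Sigma$ consist of
$$\begin{aligned}
&\to\exists y.\,\mathsf R(y),&\mathsf R(y)\wedge\mathsf K(k)&\to\exists z.\,\mathsf S(y,z,k),\\
\mathsf K(k)&\to\mathsf R(k)\wedge\mathsf S(k,k,k),&\mathsf S(y,z,k)&\to\exists z'.\,\mathsf S(z,z',k).
\end{aligned}$$
Suppose that $\Gamma$ exists. Applying property 1 to the rule bodies, written with fresh constants, shows that $\Gamma$ implies $\Sigma$.

By property 1, some finite derivation of $\langle\Gamma,\emptyset\rangle$ yields a set $I$ with a fact $\mathsf R(t)$, and $I$ has no $\mathsf K$-fact. Let $k_1,k_2$ be fresh constants. No head used in this derivation mentions $\mathsf K$, so the same steps form a derivation from $\{\mathsf K(k_i)\}$. Extend it to a chase sequence with result $N_i$.

The KB $\langle\Sigma,\{\mathsf K(k_i)\}\rangle$ has the universal model $\{\mathsf K(k_i),\mathsf R(k_i),\mathsf S(k_i,k_i,k_i)\}$. So $N_i$ is finite by property 2. Since $N_i$ satisfies $\Sigma$, the term $t$ reaches a cycle in the graph of its $k_i$-coloured edges.

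Let $D=\{\mathsf K(k_1),\mathsf K(k_2)\}$. For every model of $\langle\Gamma,D\rangle$, there is a homomorphism from $I$ into it, and this homomorphism extends both to $N_1$ and to $N_2$. Hence $\langle\Gamma,D\rangle$ entails a BCQ stating that a single element reaches a cycle in each of the two coloured graphs.

But $\langle\Sigma,D\rangle$ has a model in which this fails. Take the union of the two one-element models, an infinite $k_2$-coloured path from $k_1$, and an infinite $k_1$-coloured path from $k_2$. This contradicts property 1. ∎

## 6 Termination Without Fairness

The proof of Lemma 14 needs fairness to switch the brakes on. We now determine what can be achieved without it.

**Theorem 19.** *For a specification $\mathcal O$ and a set $\mathcal H$ of source databases, the following are equivalent.*

1. *Some materialiser halts on every subset of every $D\in\mathcal H$.*
2. *Some single-head implementation has only finite derivations on every $D\in\mathcal H$.*
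3. *Some implementation has only finite derivations on every $D\in\mathcal H$.*

*The implementation in item 2 can be computed from $\mathcal O$ and the materialiser.*

A single-head KB with an infinite derivation also has an infinite chase sequence [8]. So item 2 does not change if we consider only fair derivations.

It follows that Theorem 6 needs both fairness and a head with two atoms. Take the rules $\mathsf S(x,y)\to\exists z.\,\mathsf S(y,z)$ and $\mathsf K(x)\to\mathsf S(x,x)$. The database $\{\mathsf S(a,b),\mathsf K(b)\}$ has a finite universal model, but its subset $\{\mathsf S(a,b)\}$ does not.

Item 2 trivially implies item 3. For the step from 3 to 1, recall that an implementation has no source predicates in heads, so additional source facts make no trigger obsolete. An infinite derivation from a subset of $D$ thus gives one from $D$. So all derivations from subsets of $D\in\mathcal H$ are finite, and Proposition 5 applies.

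In the rest of this section we prove that 1 implies 2, by modifying $\Sigma^*$ into a single-head rule set $\Sigma^\circ$. All databases are source databases, so all tuples are clean. The idea is to run the construction on each subset of the database separately, with brakes that are already on when they are created.

### The Construction

*Views.* For each $R\in\mathcal S$, add a kind of table without values whose keys are the tuples $\vec a$ with $R(\vec a)$. A *view* is a tuple $z=(z_R)_{R\in\mathcal S}$ of such tables, each the end of a $\mathsf{Put}$-walk from $o$. It represents the subset
$$D_z=\{R(\vec a)\mid R\in\mathcal S,\ \vec a\in\mathrm{keys}(z_R)\}$$
of $D$. By Lemma 8(1), there are finitely many views.

Every other auxiliary predicate receives $z$ as extra arguments. Every other rule requires $z$ to be a view, and reads $\mathsf{Has}(z_R,\vec a)$ in place of $R(\vec a)$. Each view thus runs its own copy of the construction on $D_z$, with its own nulls. We leave the arguments $z$ implicit.

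*Switches.* Let $\mathrm{reach}(h,w,h')$ say that there is a $\mathsf{Put}$-walk from $h$ to $h'$ all of whose keys $k$ satisfy $\mathsf{Has}(w,k)$. This unfolds into Datalog as before. Add the following rules.

$$\begin{aligned}
&\text{(W1)}&&\mathsf{World}(s,h)\to\mathsf{Test}(h,h,o)\\
&\text{(W2)}&&\mathsf{Test}(h,h,o)\wedge\mathsf{World}(s,h')\to\exists g.\,\mathsf{Test}(h,h',g)\\
&\text{(W3)}&&\mathsf{World}(s,w)\wedge\mathsf{World}(s,h)\wedge\mathsf{World}(s,h')\wedge\mathrm{onto}(s,w)\wedge\mathrm{fun}(s,h)\\
&&&{}\wedge\mathrm{sub}(h,w)\wedge\big([\forall(a,c)\in w]\,\exists a'.\,\mathsf{Has}(h,(a',c))\big)\\
&&&{}\wedge\mathrm{reach}(h,w,h')\wedge\mathrm{sub}(w,h')\wedge\mathsf{Test}(h,h',g)\to\mathsf{Switch}(s,w,g)
\end{aligned}$$

Rule (W2) is obsolete whenever $h=h'$. So a fact $\mathsf{Test}(h,h',g)$ has $g=o$ if and only if $h=h'$. In (W3), the table $h'$ results from inserting the keys of $w$ into $h$, and $\mathrm{keys}(h)\subseteq\mathrm{keys}(w)$. Lemma 8 therefore gives:

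> (†) In every application of (W3), $g=o$ if and only if $\mathrm{keys}(h)=\mathrm{keys}(w)$.

Let $o'$ be a second constant. The keys of families and points become triples $(s,w,g)$ that satisfy $\mathsf{World}(s,w)\wedge(g=o'\vee\mathsf{Switch}(s,w,g))$. Rules (N7), (G), (P2) and (P4) carry the new component along and otherwise ignore it. In (C), replace $\varphi_2$ by
$$\big(\exists g.\ \mathsf{Has}(f,(s,w,g))\wedge\mathsf{Switch}(s,w,g)\big)\ \vee\ \mathrm{short}(s,w).$$
The new alternative discards worlds whose image omits an atom of $E_n$:
$$\mathrm{short}(s,w):=\bigvee_{R\in\mathcal S}\exists\vec c.\ \mathsf{Body}_R(s,\vec c)\wedge[\forall\vec a\in z_R]\bigvee_j\exists c'.\,\big(\mathsf{Has}(w,(a_j,c'))\wedge\mathsf{Neq}(s,c',c_j)\big).$$

*Brakes.* Replace (B1)–(B4) by the rule $\to\mathsf{On}(o)$ and the following two rules, in which $t$ is a pair of fresh variables.

$$\begin{aligned}
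&\text{(B3}^\circ\text{)}&&\mathsf{In}(u,f_0)\wedge\mathsf{Carry}(u,f)\wedge\mathsf{Has}(f_0,(t,w,g))\to\mathsf{Next}(u,f,u,g)\\
&\text{(B4}^\circ\text{)}&&\mathsf{In}(u,f_0)\wedge\mathsf{Carry}(u,f)\wedge\big([\forall(t,w,g)\in f_0]\,\mathsf{Next}(u,f,u,g)\big)\\
&&&{}\wedge[\forall r\in(o,u)]\,\mathsf{Cov}(s,f,o)\to\exists u'.\,\mathsf{Next}(u,f,u',o)
\end{aligned}$$

All rules of $\Sigma^\circ$ are single-head.

### Correctness of the Construction

Lemmas 8 and 9 and Claim A hold in each copy, with the same proofs. Note that Claim A does not use fairness.

Lemma 12 holds as well. Give views depth $0$, and give the null $g$ of (W2) the larger of the depths of $h$ and $h'$. In a fact $\mathsf{Switch}((r,u),w,g)$, the term $g$ is then no deeper than $u$, so the invariant for families is preserved. There is at most one null $g$ for each pair of worlds, so these nulls can be counted between the worlds and the families.

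We need one more observation, which holds in every derivation.

> (‡) If $\mathsf{Succ}(u,u)$ is derived, then $f_u$ has a key whose last component is $o$.

To see this, consider the first fact of the form $\mathsf{Next}(u,\cdot,u,o)$. Until it is derived, the only fact $\mathsf{In}(u,\cdot)$ is $\mathsf{In}(u,f_u)$. So it comes from (B3°) with $f_0=f_u$.

*Soundness.* In the proof of Lemma 10, only Claim B depends on the brakes. Suppose that $\mathsf{Succ}(u,u)$ is in the result of a chase sequence. By (‡), $f_u$ has a key $(s,w,o)$, and hence $\mathsf{Switch}(s,w,o)$ holds. By (†), the table $h$ in that application of (W3) has the same keys as $w$. In the result, $h$ and $w$ therefore have the same $\mathsf{Has}$-facts. So $\mathrm{sub}(w,h)$, $\mathrm{fun}(s,h)$ and $\mathrm{onto}(s,h)$ hold, and (G) gives $\mathsf{Good}(f_u)$. This proves Claim B.

It follows that the output of the copy for $z$ maps into every model of $\langle\mathcal O,D_z\rangle$, and in particular into every model of $\langle\mathcal O,D\rangle$. The outputs of different copies share no nulls, so these homomorphisms combine.

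*Completeness.* Choose a view with $D_z=D$ and follow the proof of Lemma 11. Two cases now arise for a total map $\gamma$ with $\gamma(D)\subseteq E_n$.

- If $\gamma(D)\ne E_n$, then $\mathrm{short}(s,w_\gamma)$ holds, and we append nothing.
- If $\gamma(D)=E_n$, then $\mathrm{onto}(s,w_\gamma)$ holds. Let $h$ be the end of a walk that lists one pair $(a,c)$ with $\gamma(a)=c$ for each $c\in\mathrm{terms}(E_n)$. Continue this walk with all pairs $(a,\gamma(a))$, and call its end $h'$. Rules (W1)–(W3) give some $g$ with $\mathsf{Switch}(s,w_\gamma,g)$, and we append $(s,w_\gamma,g)$.

Rules (B3°) and (B4°) supply the next node, and the last key is $(s^*,w^*,o')$. The rest of the proof is unchanged. So $\Sigma^\circ$ is an implementation.

*Termination.* Consider any derivation from $D\in\mathcal H$, and any view $z$. The materialiser halts on $D_z$, so $\nu(D_z)=E_n$ for some exact $n$ and some injective $\nu$. Let $b$ be a node of depth $n+1$ in the copy for $z$. Let $u$ be its parent, and let $s=(o,u)$. We claim that $f_b$ has a key whose last component is $o$.

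If $s$ is not honest, this follows from (‡) and Claim A. If $s$ is honest, repeat the proof of Lemma 13 for the fact $\mathsf{Cov}(s,f_b,o)$. The formula $\mathrm{short}(s,w)$ is false for every faithful $w$, because each atom of $E_n$ is the image under $\nu$ of a fact of $D_z$. So $f_b$ has a key $(s,w,g)$ such that $w$ is faithful and $\mathsf{Switch}(s,w,g)$ holds.

In the corresponding application of (W3), $\mathrm{keys}(h)$ is a subset of $\mathrm{keys}(w)$ with the same second components. Since $\nu$ is injective, the two sets are equal. By (†), $g=o$, which proves the claim.

By Claim A, every $f_0$ with $\mathsf{In}(b,f_0)$ has this key. So whenever the body of (B4°) holds for $b$ and a family $f$, the fact $\mathsf{Next}(b,f,b,o)$ is present and the trigger is obsolete. Hence this copy has no node of depth $n+2$. There are finitely many views, so the derivation is finite by Lemma 12. This proves Theorem 19. ∎

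Apply Theorem 19 to the specification and materialiser from the proof of Theorem 15. We obtain a single-head rule set whose derivations from a source database $D$ are all finite exactly when every subset of $D$ has a finite universal model under $\Sigma$. In particular, if $\Sigma\in\mathsf{CTR}^{core}$, this rule set terminates on every source database under every order of rule applications.

## 7 Open Problems

The rule set in Proposition 18 is not in $\mathsf{CTR}^{core}$. Does every rule set in $\mathsf{CTR}^{core}$ have a counterpart in $\mathsf{CTR}^{rest}_\forall$ that answers the same queries over the original predicates? Its chase results would themselves be models of the original rules, which the target facts in our construction need not be.

Our rules search through all databases and build very large products. We do not know how small the chase can be kept relative to the running time of the materialiser. It would also be useful to find classes of rules, such as guarded ones, for which Theorem 15 holds with a compilation that a rule engine could run.
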